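\documentclass[11pt]{amsart}

\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}

\newcommand\sO{{\mathcal O}}
\newcommand\sE{{\mathcal E}}
\newcommand\sF{{\mathcal F}}
\newcommand\sG{{\mathcal G}}
\newcommand\sI{{\mathcal I}}
\newcommand{\pic}[1]{{\rm Pic}^0(#1)}

\title[Weight one Koszul cohomology of abelian varieties]{A short proof of the vanishing of weight one Koszul cohomology of abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Aprodu and Lombardi on the vanishing of the twisted Koszul groups $K_{p,1}$ of an abelian variety. It comes down to the K\"unneth formula and the positivity of one Hermitian form.
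\end{abstract}

\maketitle

Consider a complex abelian variety $X$ of dimension $n$, an ample line bundle $L$ on it, and the minimal free resolution of the section ring of a power $L^a$. Both ends of this resolution become simpler as $a$ increases. At the beginning, G.~Pareschi \cite{Pa} proved R.~Lazarsfeld's conjecture that $(N_p)$ holds for $a\geq p+3$. At the other end, M.~Aprodu and L.~Lombardi \cite[Theorem 2.4]{AL} proved that for $n\geq 3$ and $a\geq 2$
\[
K_{p,1}(X,B;L^a)=0\qquad\text{if}\qquad r_a-a(n-1)+b\Big(1-\frac1a\Big)\,\leq\, p\,\leq\, r_a-n.
\]
Here $r_a=h^0(X,L^a)-1$, and $B$ is any line bundle such that $bL-B$ is ample, where $1\leq b\leq a$. Serre duality turns this into a vanishing statement for a tensor power of the kernel bundle $M_{L^a}$, and that statement is the substance of the theorem. In \cite{AL} it is obtained by an induction on multiplication maps, based on the surjectivity criterion of Kempf and Pareschi and on the calculus of skew Pontrjagin products. A.~Ito \cite[Proposition 2.6 and the remark after it]{It} later derived a more general theorem, stated in terms of the basepoint-freeness threshold. His deduction is brief, but it draws on a substantial theory. It uses the formula of Z.~Jiang and Pareschi for the threshold of a kernel bundle \cite[Theorem D]{JP}, which comes from the behavior of cohomological rank functions under the Fourier--Mukai transform. It also uses Hacon's criterion for $\mathbb Q$-twisted sheaves \cite[Theorem 5.2]{JP} and the preservation of vanishing under tensor products \cite[Proposition 3.1]{PP}, combined as in F.~Caucci's proof of Lazarsfeld's conjecture \cite{Ca}.

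The purpose of this note is to prove the theorem of Aprodu and Lombardi, Theorem \ref{main} below, from textbook facts alone. The main step is Proposition \ref{key}, which treats all the factors of $M_{L^a}^{\otimes m}$ at once. We compute the relevant cohomology on $X^{m+1}$, where the sheaf in question is an exterior product of very simple sheaves, twisted by a line bundle. The exterior product satisfies generic vanishing by the K\"unneth formula. The line bundle is ample, as one sees by completing a square, and this is where the numerical bound comes from. No multiplication maps, Pontrjagin products, $\mathbb Q$-twisted sheaves or Fourier--Mukai inversion are needed. The same argument gives Pareschi's theorem (Remark \ref{Np}) and the second vanishing theorem of \cite{AL} (Remark \ref{second}). What is new is the proof; the vanishing statements are all contained in \cite{AL}, \cite{Pa} or \cite{It}.

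Several ingredients are borrowed, and we reprove each of them. The duality step, Lemma \ref{dual}, is the first half of the proof of \cite[Lemma 2.1]{AL}. The use of self-products goes back to M.~Green \cite[\S3]{Gr}, see also \cite{In}. On abelian varieties, Lazarsfeld, Pareschi and M.~Popa \cite{LPP} used the group law to write the resulting ideal sheaf as an exterior product, and then applied Nadel vanishing under a hypothesis on the Seshadri constant. We keep their geometry and replace Nadel vanishing by Lemma \ref{acyclic}. That lemma is the rank one case of \cite[Proposition 3.1]{PP}. We use the same dimension count, with an automorphism of a product in place of Mukai's inversion theorem. All varieties are defined over $\mathbb C$.

\section{Preliminaries}

\subsection{Line bundles on abelian varieties}\label{facts}
Let $Y$ be an abelian variety of dimension $g$, and let $t_y$ denote translation by $y\in Y$. The first Chern class of a line bundle $H$ is given by a Hermitian form on the tangent space $T_0Y$, whose value at $(v,v)$ we write as $h_H(v)$. We use the following classical facts (\cite{BL}, \cite{Mu}).
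\begin{itemize}
\item[(a)] The form $h_H$ is additive in $H$ and compatible with pull-back by homomorphisms. A line bundle, or a real combination of line bundles, is ample (resp.\ nef) if and only if its form is positive definite (resp.\ semidefinite).
\item[(b)] If $H$ is ample, then $H^i(Y,H)\neq0$ exactly for $i=0$, and dually $H^i(Y,H^{-1})\neq 0$ exactly for $i=g$. Moreover $H^a$ is globally generated for $a\geq2$, and $y\mapsto H\otimes t_y^*H^{-1}$ is an isogeny $Y\to\pic{Y}$.
\item[(c)] A non-trivial $\alpha\in\pic{Y}$ has no cohomology.
\end{itemize}
We write $\sI_y$ for the ideal sheaf of a point $y$.

\subsection{Generic vanishing}
To a coherent sheaf $\sF$ on $Y$ one attaches the closed sets
\[
V^j(\sF):=\big\{\alpha\in\pic{Y}\;\big|\;H^j(Y,\sF\otimes\alpha)\neq0\big\}.
\]
The sheaf is called $GV$ if ${\rm codim}\,V^j(\sF)\geq j$ for all $j$, the empty set having infinite codimension. Only the definition will be used.

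\begin{lemma}\label{examples}
The sheaves $\sO_Y$ and $\sI_0\otimes L$, for $L$ ample, are $GV$. An exterior product $\sF\boxtimes\sF'$ of $GV$-sheaves is $GV$.
\end{lemma}

\begin{proof}
For $\sO_Y$ use (c). By (b) and the sequence $0\to\sI_0\to\sO_Y\to\mathbb C_0\to0$, the set $V^j(\sI_0\otimes L)$ is empty for $j\geq2$, while $V^1(\sI_0\otimes L)$ consists of those $\alpha$ for which $0$ is a base point of $L\otimes\alpha$. This is a proper subset: it misses $t_y^*L\otimes L^{-1}$ whenever $y$ is not a base point of $L$. Finally, the K\"unneth formula gives $V^j(\sF\boxtimes\sF')=\bigcup_{k+l=j}V^k(\sF)\times V^l(\sF')$.
\end{proof}

\begin{lemma}[Pareschi--Popa]\label{acyclic}
If $\sF$ is a $GV$-sheaf and $H$ is an ample line bundle on $Y$, then $H^i(Y,\sF\otimes H)=0$ for all $i>0$.
\end{lemma}

\begin{proof}
Let $\sG$ be the pull-back of $(\sF\otimes H)\boxtimes H^{-1}$ under the automorphism $(z,y)\mapsto(z,z+y)$ of $Y\times Y$. By the K\"unneth formula,
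\[
H^i(Y,\sF\otimes H)\otimes H^g(Y,H^{-1})\,\subseteq\, H^{g+i}(Y\times Y,\sG).
\]
As $H^g(Y,H^{-1})\neq0$, it is enough to show that $\sG$ has no cohomology in degrees above $g$.

The sheaf $\sG$ is flat with respect to the second projection $p_2$, and its restriction to the fiber over $y$ is $\sF\otimes H\otimes t_y^*H^{-1}$. By base change \cite[III.12.11]{Ha}, $R^jp_{2*}\sG$ is supported on the preimage of $V^j(\sF)$ under the isogeny in (b), a set of dimension at most $g-j$. Thus $H^k(Y,R^jp_{2*}\sG)=0$ for $k+j>g$, and the Leray spectral sequence gives the claim.
\end{proof}

\subsection{Koszul cohomology}
Let $A$ be a globally generated line bundle on a smooth projective variety $X$, and put $W:=H^0(X,A)$ and $r:=\dim W-1$. The kernel $M_A$ of the evaluation map $W\otimes\sO_X\to A$ is a vector bundle of rank $r$ and determinant $A^{-1}$. Its fiber at $x$ is $H^0(X,\sI_x\otimes A)\subset W$. Taking exterior powers gives exact sequences
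\begin{equation}\label{wedge}
0\longrightarrow\wedge^{j+1}M_A\longrightarrow\wedge^{j+1}W\otimes\sO_X\longrightarrow\wedge^jM_A\otimes A\longrightarrow0.
\end{equation}
For a line bundle $B$ and $p,q\geq0$ we use, as in \cite{AL}, the standard description
\[
K_{p,q}(X,B;A)=\ker\big(H^1(X,\wedge^{p+1}M_A\otimes A^{q-1}\otimes B)\to\wedge^{p+1}W\otimes H^1(X,A^{q-1}\otimes B)\big)
\]
of the twisted Koszul cohomology groups. The bundle $B$ is omitted when it is trivial.

\section{Vanishing of twisted Koszul groups of weight one}

From now on $X$ is an abelian variety of dimension $n$.

\subsection{A sufficient condition}
We first pass from the end of the resolution to a small tensor power of the kernel bundle.

\begin{lemma}\label{dual}
Assume $n\geq2$. Let $A$ be ample and globally generated, with $r:=h^0(X,A)-1$, and let $B$ be a line bundle with $A-B$ ample. Given $0\leq p\leq r-n$, put $m:=r-n-p+1$. If
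\[
H^1\big(X,M_A^{\otimes m}\otimes A^{n-1}\otimes B^{-1}\big)=0,
\]
then $K_{p,1}(X,B;A)=0$.
\end{lemma}

\begin{proof}
Put $E_i:=\wedge^{p+i}M_A\otimes A^{1-i}\otimes B$, so that $K_{p,1}(X,B;A)\subseteq H^1(X,E_1)$. Twisting \eqref{wedge} gives
\[
0\longrightarrow E_{i+1}\longrightarrow\wedge^{p+i+1}W\otimes A^{-i}\otimes B\longrightarrow E_i\longrightarrow0.
\]
For $1\leq i\leq n-2$ we have $H^i(X,A^{-i}\otimes B)=0$, because $iA-B$ is ample. Hence
\[
H^1(X,E_1)\hookrightarrow H^2(X,E_2)\hookrightarrow\cdots\hookrightarrow H^{n-1}(X,E_{n-1})\simeq H^1(X,E_{n-1}^\vee)^*,
\]
the last step being Serre duality. Now $E_{n-1}^\vee\simeq\wedge^mM_A\otimes A^{n-1}\otimes B^{-1}$, and $\wedge^mM_A$ is a direct summand of $M_A^{\otimes m}$.
\end{proof}

\subsection{Powers of an ample line bundle}
The following statement is the heart of the proof.

\begin{prop}\label{key}
Let $L$ be an ample line bundle on $X$, let $a\geq2$ and $m\geq1$ be integers, and put $A:=L^a$. If $N$ is a line bundle such that $N-\frac{ma}{a-1}L$ is ample, then
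\[
H^i\big(X,M_A^{\otimes m}\otimes N\big)=0\quad\text{for all }i>0.
\]
\end{prop}

\begin{proof}
Let $Y:=X\times X^m$, and let $\pi,q_k,s_k:Y\to X$ be the homomorphisms sending $(x,y_1,\ldots,y_m)$ to $x$, $y_k$ and $x+y_k$, respectively. Consider
\[
\sF:=\sO_X\boxtimes(\sI_0\otimes L)^{\boxtimes m}\qquad\text{and}\qquad
H:=\pi^*N\otimes\bigotimes_{k=1}^m\big(s_k^*A\otimes q_k^*L^{-1}\big).
\]
The sheaf $\sF$ is $GV$ by Lemma \ref{examples}. Write $h:=h_L$ and use the same letters for the coordinates on $T_0Y$. Then the form of $H$ is
\begin{multline}\label{square}
h_N(x)+\sum_{k=1}^m\big(a\,h(x+y_k)-h(y_k)\big)\\
=\Big(h_N(x)-\frac{ma}{a-1}\,h(x)\Big)+(a-1)\sum_{k=1}^m h\Big(y_k+\frac{a}{a-1}\,x\Big).
\end{multline}
It is positive definite by the hypothesis on $N$. So $H$ is ample, and by Lemma \ref{acyclic} the sheaf
\[
\sF\otimes H\simeq\sE\otimes\pi^*N,\qquad\text{where}\quad\sE:=\big(\sO_X\boxtimes\sI_0^{\boxtimes m}\big)\otimes\bigotimes_{k=1}^ms_k^*A,
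\]
has no higher cohomology.

It remains to push forward by $\pi$. Since $(\pi,s_1,\ldots,s_m)$ is an automorphism of $Y$, we have
\[
\pi_*\sE\,\subseteq\,\pi_*\Big(\bigotimes_{k=1}^m s_k^*A\Big)=W^{\otimes m}\otimes\sO_X,\qquad W=H^0(X,A).
\]
The sheaf $\sE$ is flat over $X$. In the coordinates $s_1,\ldots,s_m$, its restriction to $\pi^{-1}(x)$ is $(\sI_x\otimes A)^{\boxtimes m}$. As $A$ is ample and globally generated, $\sI_x\otimes A$ has no higher cohomology. By the K\"unneth formula and base change, $R^j\pi_*\sE=0$ for $j>0$, and $\pi_*\sE$ is the subbundle of $W^{\otimes m}\otimes\sO_X$ with fibers $H^0(X,\sI_x\otimes A)^{\otimes m}$. This subbundle is $M_A^{\otimes m}$. The projection formula now gives
\[
H^i\big(X,M_A^{\otimes m}\otimes N\big)\simeq H^i(Y,\sE\otimes\pi^*N)=0\quad\text{for }i>0.\qedhere
\]
\end{proof}

\begin{theorem}[Aprodu--Lombardi]\label{main}
Let $X$ have dimension $n\geq2$, let $L$ be an ample line bundle on $X$, and let $a\geq2$ and $1\leq b\leq a$ be integers. Put $r_a:=h^0(X,L^a)-1$. For every line bundle $B$ with $bL-B$ ample, $K_{p,1}(X,B;L^a)=0$ in the range
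\begin{equation}\label{range}
r_a-a(n-1)+b\Big(1-\frac1a\Big)\,\leq\,p\,\leq\,r_a-n.
\end{equation}
\end{theorem}

\begin{proof}
The bundle $A:=L^a$ is globally generated, and $A-B$ is ample since $a\geq b$. Put $m:=r_a-n-p+1$ and $N:=A^{n-1}\otimes B^{-1}$. Then \eqref{range} reads $1\leq m\leq(a-1)\big(n-1-\frac ba\big)$, so that
\[
N-\frac{ma}{a-1}L=(bL-B)+\Big(a(n-1)-b-\frac{ma}{a-1}\Big)L
\]
is an ample class plus a non-negative multiple of $L$. Proposition \ref{key} gives $H^1(X,M_A^{\otimes m}\otimes N)=0$, and Lemma \ref{dual} finishes the proof.
\end{proof}

\begin{rmk}
For $n\geq3$ this is exactly \cite[Theorem 2.4]{AL}. For $n=2$ the range \eqref{range} is empty unless $a\geq3$ and $a>b$, and one obtains \cite[Remark 2.5]{AL}.
\end{rmk}

\begin{rmk}\label{Np}
Suppose $a\geq p+3$. For $0\leq j\leq p$ and $q\geq2$, Proposition \ref{key} applies with $m=j+1$ and $N=L^{a(q-1)}$, because $m<a-1$. Hence $K_{j,q}(X,L^a)=0$ for these $j$ and $q$. This is property $(N_p)$ for $L^a$, that is, Pareschi's theorem \cite{Pa}.
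\end{rmk}

\subsection{The general case}
The argument compares only Hermitian forms, so $A$ need not be a power of $L$.

\begin{theorem}\label{general}
Let $A$, $B$, $p$ and $m$ be as in Lemma \ref{dual}, with $n\geq 2$. Suppose that $A-aL$ is nef for some ample line bundle $L$ and some real number $a>1$. If
\[
\Big(n-1-\frac{m}{a-1}\Big)A-B
\]
is ample, then $K_{p,1}(X,B;A)=0$.
\end{theorem}

\begin{proof}
Put $N:=A^{n-1}\otimes B^{-1}$ and define $\sF$ and $H$ as in the proof of Proposition \ref{key}. This time let $h:=h_A/a$, so that $h_L\leq h$. Then $h_H$ is bounded below by the left-hand side of \eqref{square}. The identity \eqref{square} holds for any Hermitian form $h$, and its right-hand side is positive definite because $N-\frac{m}{a-1}A$ is ample. So $H$ is ample. The rest of that proof uses only that $A$ is ample and globally generated. It gives $H^1(X,M_A^{\otimes m}\otimes N)=0$, and Lemma \ref{dual} applies.
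\end{proof}

\begin{rmk}\label{second}
If $A-2L$ is ample, we may take $a>2$. The coefficient $n-1-\frac{m}{a-1}$ is then at least $1$ for $m\leq n-2$, and positive for $m=n-1$. Therefore $K_{p,1}(X,B;A)=0$ for $r-2n+2<p\leq r-n$, and also for $p=r-2n+2$ when $-B$ is nef. This is \cite[Theorem 2.9]{AL}.
\end{rmk}

We close with a word on the size of the range. For fixed $B$ and $a\to\infty$, J.~Park \cite{Pk} showed that the number of vanishing groups $K_{p,1}(X,B;L^a)$ at the end of the resolution has order $a^{n-1}$. So for $n\geq3$ the range \eqref{range} is not asymptotically optimal, although it is explicit and valid from $a=2$ on.

\end{document}
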